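\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sign}{\operatorname{sign}}

\title[Positive curvature by a variable Cheeger deformation]
{Positively curved eleven-spheres\\ by a variable Cheeger deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng, Hu and Zhang proved that the $496$ homotopy spheres in $2\Theta_{11}$
carry metrics of positive sectional curvature of the form
$g^{-1}=q^{-1}+\sum_{a=1}^3W_a\otimes W_a$, where the $W_a$ generate
non-isometric circle actions. We give a short proof. A positively curved
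metric is written down by one global formula, as a Cheeger deformation whose
parameter is an affine function of the height on a long convex hypersurface.
The only curvature formulas used are those for submersions, warped products
and Euclidean hypersurfaces. The proof needs no curvature tensor of a
connection metric, no matching of boundaries, and no gluing or smoothing
theorem.
\end{abstract}
\maketitle

\section{Introduction}

For $k\in12\Z$, let $\Sigma_k$ be the oriented $11$-manifold obtained by
fibre surgery in \cite{DHZ}. Its definition is recalled in
Section~\ref{sec:metric}. We prove the following.

\begin{theorem}\label{thm:main}
Let $k\in12\Z$.
\begin{enumerate}
\item[(a)] There are a smooth metric $q$ on $\Sigma_k$ and three effective
smooth circle actions of period $2\pi$, with generators $W_1,W_2,W_3$, such
that the metrics defined by
\[
 g_S^{-1}=q^{-1}+\sum_{j\in S}W_j\otimes W_j,\qquad S\subset\{1,2,3\},
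\]
satisfy $\mathcal L_{W_a}g_S\ne0$ for every $a$ and every $S$, and
$g=g_{\{1,2,3\}}$ satisfies $\sec_g>1$. The background $q$ is fixed before
the circle actions are chosen, and the three circles are subgroups of one
$S^3$-action.
\item[(b)] $\Sigma_k$ is a homotopy sphere with Eells--Kuiper invariant
$\mu(\Sigma_k)=k/5952$. Thus $\mu(\Sigma_{12m})=2m/992$ runs through all
$496$ elements of the even subgroup of $\Theta_{11}\cong\Z/992$.
\end{enumerate}
\end{theorem}

This is the main theorem of Deng, Hu and Zhang \cite[Theorem~1.1]{DHZ}. In
place of $\sec_g>1$ they state
\begin{equation}\label{eq:DHZ}
 \sec_g>2^{-54}(1+M_{0,k}+M_{1,k})^{-28},
\end{equation}
where $M_{0,k},M_{1,k}\ge0$ are the supremum norms of the curvature of a
chosen connection and of its covariant derivative. Our inequality implies
\eqref{eq:DHZ} for every choice of that connection. Neither statement
normalizes the diameter, volume or maximal curvature of $g$. Our constant
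comes from the observation that the representation in (a) only becomes easier
when the metric is scaled down; we claim no scale-invariant estimate.

\subsection*{Previous proofs}
The difficulty is to find any positively curved metric on $\Sigma_k$. All
proofs known to me use the two-disk method that He, Liu and Yau \cite{HLY}
introduced for homotopy seven-spheres. It has three parts:
\begin{enumerate}
\item[(i)] on one disk, compute the full curvature tensor of a connection
metric with variable fibre radius and estimate its six blocks;
\item[(ii)] on the other disk, design a doubly warped product whose two
profiles satisfy differential inequalities and boundary conditions;
\item[(iii)] compare second fundamental forms and smooth the corner, by the
theorem of Reiser and Wraith \cite{RW} or a variant of it.
\end{enumerate}
Deng, Hu and Zhang convert the surgery description of $\Sigma_k$ into a
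two-disk description, carry out (i) and (ii), prove a version of (iii) for
inverse metrics, and obtain non-isometry from a second-order computation.
Galaz-Garc\'ia \cite{GG1,GG2} applies the method in dimensions $8$ and $10$
and in infinitely many dimensions $4j+3$. Liu, Liu and Yau \cite{LLY} refine
all three parts to obtain strongly positive curvature. The papers
\cite{GG2,LLY} also cover the spheres $\Sigma_k$.

\subsection*{What is new}
The proof below uses none of (i)--(iii). The manifold $\Sigma_k$ is covered by
two open subsets of $S^{11}$, and $S^3$ acts on it with action fields
$K_1,K_2,K_3$. Our positively curved metric $\gamma$ is
\begin{equation}\label{eq:formula}
 \gamma^{-1}=\chi\, b_1^{-1}+(1-\chi)\,b_2^{-1}
   +(\mathrm{const}+2f)\sum_aK_a\otimes K_a .
\end{equation}
Here $\chi$ is a cutoff function, $b_1$ and $b_2$ are two copies of the metric
of a long convex hypersurface of revolution in $\R^{12}$, and $f$ is a
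multiple of its height function. There are three new ingredients.
\begin{itemize}
\item Lemma~\ref{lem:criterion} reduces positivity of such a metric to one
inequality, to be checked only on planes that contain a vector orthogonal to
the orbit. Where $f$ is convex, compactness then replaces the estimates
in~(i).
\item Lemma~\ref{lem:long} obtains this inequality on the whole hypersurface
from the Gauss equation. This replaces (ii). Since \eqref{eq:formula} is
smooth, (iii) does not arise.
\item Non-isometry follows without computation from the fact that the three
circles share the central element $-1\in S^3$.
\end{itemize}
Section~\ref{sec:star}, which is not needed for Theorem~\ref{thm:main}, shows
that the two lemmas also give the general existence theorem behind
\cite{HLY,GG1,GG2}.

The underlying geometric mechanism is due to He, Liu and Yau: short fibres
with concave radius over a cap that contains the twisting, and a long thin
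opposite cap. The deformation with constant parameter is Cheeger's
\cite{Ch}. Its effect on curvature was studied by M\"uter (see \cite{Zi}), and
its use to recover the curvature of an orbit space is familiar from, for
example, \cite{SW}. The idea of conjugating the action by a diffeomorphism
with small support, and the computation in Section~\ref{sec:topology}, are
from \cite{DHZ}. No result of \cite{DHZ,HLY,GG1,GG2,LLY,RW} is assumed.

\section{Two lemmas}

Write $R_h(X,Y)=h(R(X,Y)Y,X)$, so that $R_h(X,Y)=\sec_h(X,Y)$ for orthonormal
$X,Y$. Let $G=S^3$ be the group of unit quaternions with its metric $ds^2$ of
curvature one. Identify $T_1G$ with $\R^3$ by an orthonormal basis
$e_1,e_2,e_3$. We use three standard facts.

\smallskip
\noindent\textbf{(S) Submersions} \cite{ON}. A submersion
$\pi:(M,h)\to(\bar M,\bar h)$ is Riemannian exactly when $d\pi$ maps $h^{-1}$
to $\bar h^{-1}$ at every point. In that case, for orthonormal horizontal
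$X,Y$,
\[
 \sec_{\bar h}(d\pi X,d\pi Y)=\sec_h(X,Y)
   +\tfrac34\bigl|[X,Y]^{\rm vert}\bigr|_h^2 ,
\]
and $[X,Y]^{\rm vert}$ is tensorial in $X,Y$. A geodesic with horizontal
initial velocity $X$ projects to a geodesic. Hence
$\Hess_h(\bar f\circ\pi)(X,X)=\Hess_{\bar h}\bar f(d\pi X,d\pi X)$ for every
function $\bar f$ on $\bar M$.

\smallskip
\noindent\textbf{(W) Warped products} \cite[\S7]{BO}. Let $r>0$ be a function
on $(M,h)$, and give $M\times G$ the metric $\hat h=h+r^2ds^2$. For
$X',Y'\in\R^3=T_1G$,
\begin{align*}
 R_{\hat h}\bigl((X,X'),(Y,Y')\bigr)={}&R_h(X,Y)
  -r\sum_a\Hess_h r\,(Y'_aX-X'_aY,\;Y'_aX-X'_aY)\\
 &+r^2(1-|dr|^2)\,|X'\wedge Y'|^2 .
\end{align*}

\smallskip
\noindent\textbf{(C) Compactness.} Let $A$ and $D\ge0$ be continuous
functions on a compact space, with $A>0$ wherever $D=0$. Then $A+\lambda D>0$
everywhere for some $\lambda>0$. Indeed, the open sets $\{A+\lambda D>0\}$
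increase with $\lambda$ and cover the space.

\smallskip
On a $G$-manifold $M$, let $K_a$ be the action field of $e_a$, and put
\[
 T=\sum_aK_a\otimes K_a .
\]
This tensor is $G$-invariant, because the adjoint action is orthogonal. Given
an invariant metric $h$, put
\[
 m(X)=\bigl(h(X,K_1),h(X,K_2),h(X,K_3)\bigr)\in\R^3 .
\]
Thus $m(X)=0$ means that $X$ is orthogonal to the orbit. If $f$ is a smooth
invariant function, call the pair $(h,f)$ \emph{good at $y\in M$} if
\begin{equation}\label{eq:good}
 R_h(X,Y)+|m(Y)|^2\,\Hess_hf(X,X)>0
\end{equation}
for all linearly independent $X,Y\in T_yM$ with $m(X)=0$. The left side is
quadratic in each vector, and it does not change when a multiple of $X$ is
added to $Y$. So it suffices to test pairs that are orthonormal for any one
inner product on $T_yM$.

\begin{lemma}\label{lem:criterion}
Suppose that $f$ is bounded and $(h,f)$ is good at $y$. Then $y$ has a
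neighbourhood on which the metric $\gamma_c$ defined by
\[
 \gamma_c^{-1}=h^{-1}+(c+2f)\,T
\]
has positive sectional curvature for all sufficiently large constants $c$.
\end{lemma}

\begin{proof}
Take $c$ so large that $\psi=c+2f>0$. Put $r=\psi^{-1/2}$ and
$\hat h=h+r^2ds^2$, and consider
\[
 \pi:M\times G\to M,\qquad \pi(x,u)=ux .
\]
At $(x,1)$ we have $d\pi(X,X')=X+\sum_aX'_aK_a$. So $d\pi$ maps $\hat h^{-1}$
to $h^{-1}+\psi T=\gamma_c^{-1}$, and the horizontal space consists of the
vectors $\hat X=(X,\psi\,m(X))$ with $X\in T_xM$. The isometries
$(x,u)\mapsto(u_0x,uu_0^{-1})$, $u_0\in G$, act transitively on each fibre of
$\pi$. Hence $\pi$ is a Riemannian submersion onto $(M,\gamma_c)$. By (S), it
suffices to show that $R_{\hat h}(\hat X,\hat Y)>0$ for all $h$-orthonormal
pairs $X,Y$ near $y$.

We have $dr=-\psi^{-3/2}df$ and
$\Hess_h r=-\psi^{-3/2}\Hess_h f+3\psi^{-5/2}df\otimes df$. Put
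\begin{gather*}
 Z_a=m_a(Y)X-m_a(X)Y,\\
 A=R_h(X,Y)+\sum_a\Hess_hf(Z_a,Z_a),\qquad D=|m(X)\wedge m(Y)|^2 .
\end{gather*}
These do not depend on $c$, and (W) becomes
\begin{equation}\label{eq:key}
 R_{\hat h}(\hat X,\hat Y)=A+(\psi^3-|df|^2)\,D-\frac3\psi\sum_adf(Z_a)^2 .
\end{equation}
The functions $A$ and $D$ depend only on the plane spanned by the orthonormal
pair. If $D=0$, the plane has an orthonormal basis with $m(X)=0$, and then $A$
is the left side of \eqref{eq:good}. By (C), there is $\lambda$ with
$A+\lambda D>0$ on all planes at $y$. By continuity, $A+\lambda D\ge\delta>0$
on all planes over a compact neighbourhood of $y$. For large $c$ we have
$\psi^3-|df|^2\ge\lambda$ and $3\psi^{-1}\sum_adf(Z_a)^2<\delta$ there. So
\eqref{eq:key} is positive.
\end{proof}

We will need $f$ to be very convex on one hemisphere of a sphere. The next
lemma says that the resulting concavity elsewhere does no harm, provided that
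the other hemisphere is made long.

\begin{lemma}\label{lem:long}
Let $V$ be an orthogonal representation of $G$ of dimension $n\ge2$, and let
$S^n$ be the unit sphere in $\R\oplus V$, with coordinates $(t,z)$. For every
$\Lambda>0$ there are an invariant metric $b$ and an invariant function $f$ on
$S^n$ such that $(b,f)$ is good at every point, and such that on $\{t<0\}$ the
metric $b$ is the unit round metric and $f=\Lambda t$.
\end{lemma}

\begin{proof}
Choose $L>0$ with $\sum_a|K_a|^2\le L|z|^2$ on $\R\oplus V$. Choose a smooth
function $\phi:\R\to\R$ with
\[
 \phi(t)=t^2/2\ \text{ for }t\le0,\qquad \phi''>0,\qquad
 \phi'<\frac1{L\Lambda}.
\]
(Take for $\phi''$ a positive function that equals $1$ on $(-\infty,0]$ and
has integral less than $1/(L\Lambda)$ over $[0,\infty)$.) The function
$F=\phi(t)+|z|^2/2$ is proper, has its minimum $0$ at the origin, and has
positive definite Hessian
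\[
 Q=\phi''\,dt^2+|dz|^2 .
\]
So $E=\{F=1/2\}$ is a smooth compact convex hypersurface around the origin,
and $|z|\le1$ on $E$. Radial projection identifies $E$ equivariantly with
$S^n$, and is the identity on $\{t<0\}$. Let $b$ be the induced metric of $E$,
and let $f=\Lambda t|_E$.

The second fundamental form of $E$ is $Q/|\nabla F|$. A geodesic of $E$ with
velocity $X$ has acceleration $-Q(X,X)\nabla F/|\nabla F|^2$. Therefore
\[
 R_b(X,Y)=\frac{Q(X,X)Q(Y,Y)-Q(X,Y)^2}{|\nabla F|^2},\qquad
 \Hess_bf(X,X)=-\frac{\Lambda\phi'\,Q(X,X)}{|\nabla F|^2}.
\]
Test \eqref{eq:good} on a $Q$-orthonormal pair. Its left side is
\[
 \frac{1-\Lambda\phi'\,|m(Y)|^2}{|\nabla F|^2}.
\]
The fields $K_a$ have no $t$-component, so
$|m(Y)|^2\le L|dz(Y)|^2\le L\,Q(Y,Y)=L$. Since $\Lambda\phi'<1/L$, the
expression is positive.
\end{proof}

\section{Positive curvature on \texorpdfstring{$\Sigma_k$}{the spheres}}
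\label{sec:metric}

\subsection*{The definition}
Let $B=S^4\times S^4$, and let $x_1,x_2\in H^4(B;\Z)$ be generators coming
from the two factors, with $\langle x_1x_2,[B]\rangle=1$. For $k\in12\Z$ there
is a quaternionic line bundle $\xi$ over $B$ with $c_2(\xi)=x_1+kx_2$. Indeed,
let $\iota\in\pi_4(\mathrm BS^3)$ classify the Hopf bundle. The only
obstruction to extending $\iota\vee k\iota$ from $S^4\vee S^4$ to $B$ is the
Whitehead product $k[\iota,\iota]$, which lies in
$\pi_7(\mathrm BS^3)=\pi_6(S^3)=\Z/12$ \cite{To}. Fix any such $\xi$.

The sphere bundle $S(\xi)$ is a principal $G$-bundle. Cutting the second
factor of $B$ into hemispheres cuts $S(\xi)$ into two copies of
$D^4\times S^7$, where $G$ acts on $S^7\subset\HH^2$ by left multiplication.
The copies are glued by a map
\begin{equation}\label{eq:attach}
 (v,w)\longmapsto(v,\alpha_v(w)),\qquad (v,w)\in S^3\times S^7 .
\end{equation}
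Each $\alpha_v$ is a gauge transformation, that is, an equivariant
diffeomorphism of $S^7$ that maps every orbit to itself. Surgery on a fibre
$S^7$ replaces the second copy by $S^3\times D^8$. The result is
\[
 \Sigma_k=(D^4\times S^7)\cup_{\eqref{eq:attach}}(S^3\times D^8).
\]
It is oriented as the boundary of $N=D(\xi)\cup(D^4\times D^8)$, the disk
bundle with the surgery handle attached. Here $D(\xi)$ is oriented by $B$ and
the complex orientation of $\xi$.

Let $t$ denote the first coordinate of $v\in\R^4$. We may assume that
\begin{equation}\label{eq:normal}
 \alpha_v=\mathrm{id}\quad\text{for all }v\in S^3\text{ with }t\ge-1/2 .
\end{equation}
To see this, take a smooth map $\kappa:S^3\to S^3$, homotopic to the identity,
that collapses this cap to a point $o$. Replace $\alpha_v$ by
$\alpha_{\kappa(v)}\circ\alpha_o^{-1}$. This changes \eqref{eq:attach} by an
isotopy and by a diffeomorphism that extends over $D^4\times S^7$, so it does
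not change $\Sigma_k$.

Now let $S^{11}$ be the unit sphere in $\R^4\oplus\HH^2$, with the action
$u(v,w)=(v,uw)$. Put
\[
 U_1=\{w\ne0\},\qquad U_2=\{v\ne0\},\qquad O=U_1\cap U_2 .
\]
The halves $\{|v|\le|w|\}\subset U_1$ and $\{|v|\ge|w|\}\subset U_2$ are
$D^4\times S^7$ and $S^3\times D^8$, and $O$ is a two-sided collar of their
common boundary. Hence $\Sigma_k$ is obtained from the disjoint union of $U_1$
and $U_2$ by identifying $O\subset U_1$ with $O\subset U_2$ through
\[
 \Phi(v,w)=\bigl(v,\ |w|\,\alpha_{v/|v|}(w/|w|)\bigr).
\]
We regard $U_1$, $U_2$ and $O$ as open subsets of $\Sigma_k$. The map $\Phi$
is equivariant and maps every orbit to itself. So $G$ acts on $\Sigma_k$,
freely on $U_1$, and every smooth invariant function on $S^{11}$, such as $t$
or $|v|^2$, is also a smooth function on $\Sigma_k$.

\subsection*{The metric}

\begin{proposition}\label{prop:positive}
$\Sigma_k$ has a $G$-invariant metric of positive sectional curvature.
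\end{proposition}

\begin{proof}
Let $b$ be an invariant metric on $S^{11}$ that is the unit round metric on
$\{t<0\}$. It will be specified in Step~3. Let $b_i$ be the copy of $b$ on
$U_i\subset\Sigma_k$. Fix a smooth function $\chi$ of $|v|$, with values in
$[0,1]$, equal to $1$ for $|v|\le1/3$ and to $0$ for $|v|\ge2/3$. For $s>0$,
define an invariant metric $h_s$ on $\Sigma_k$ by
\[
 h_s^{-1}=\chi\,b_1^{-1}+(1-\chi)\,b_2^{-1}+sT .
\]
Put
\[
 C=\{1/3\le|v|\le2/3,\ t\le-|v|/2\},\qquad O_-=O\cap\{t<0\}.
\]
Then $C$ is a compact subset of $O_-$. By \eqref{eq:normal}, $b_1=b_2$ on
$O\cap\{t>-|v|/2\}$. So every point outside $C$ has an invariant neighbourhood
on which
\begin{equation}\label{eq:outside}
 h_s^{-1}=b_i^{-1}+sT\qquad\text{for $i=1$ or for $i=2$.}
\end{equation}
On $O_-$ the metric $h_s$ does not depend on the choice of $b$. Hence neither
do the constants chosen in Steps 1 and~2.

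\smallskip
\emph{Step 1: the choice of $s$.}
The action on $O_-$ is free. Since $\Phi$ maps every orbit to itself, the
round metrics $b_1$ and $b_2$ induce the same metric $\bar b$ on $O_-/G$. On
the unit sphere, $\sec=1$ and the Hessian of $t$ is $-t$ times the metric. So
(S) gives
\[
 \sec_{\bar b}\ge1,\qquad \Hess_{\bar b}t=-t\,\bar b .
\]
The projection $O_-\to O_-/G$ maps both $b_1^{-1}$ and $b_2^{-1}$ to
$\bar b^{-1}$, and maps $T$ to $0$. It is therefore a Riemannian submersion
from $h_s$ to $\bar b$ for every $s$. In particular, with $m$ and norms taken
for $h_s$,
\begin{equation}\label{eq:hess}
 \Hess_{h_s}t\,(X,X)=-t\,|X|^2\qquad\text{on $C$, whenever }m(X)=0 .
\end{equation}

The horizontal space is the image under $h_s^{-1}$ of the covectors that
annihilate the $K_a$. So the horizontal space, its inner product and the
tensor $[X,Y]^{\rm vert}$ are independent of $s$. On the other hand,
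evaluating $h_s^{-1}\ge sK_a\otimes K_a$ on the covector $h_s(K_a,\cdot)$
gives $|K_a|^2\ge s|K_a|^4$, that is, $|K_a|^2\le1/s$. The $K_a$ frame the
vertical space and $C$ is compact. By (S), horizontal planes over $C$
therefore have curvature at least $1-\mathrm{const}/s$. Fix $s$ so large that
\begin{equation}\label{eq:hor}
 \sec_{h_s}(X,Y)>0\qquad\text{on $C$, whenever }m(X)=m(Y)=0 .
\end{equation}

\smallskip
\emph{Step 2: the choice of $\Lambda$.}
Consider the compact space of $h_s$-orthonormal pairs $X,Y$ at points of $C$
with $m(X)=0$. On it put
\[
 A=R_{h_s}(X,Y),\qquad D=|m(Y)|^2\,\Hess_{h_s}t\,(X,X).
\]
Since $t<0$ on $C$, \eqref{eq:hess} shows that $D\ge0$, with equality only if
$m(Y)=0$. In that case $A>0$ by \eqref{eq:hor}. By (C), there is $\Lambda>0$
with $A+\Lambda D>0$. This says that $(h_s,\Lambda t)$ is good at every point
of $C$.

\smallskip
\emph{Step 3: the choice of $b$, $f$ and $c$.}
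Take $b$ and $f$ from Lemma~\ref{lem:long}, for this $\Lambda$ and for
$V=\R^3\oplus\HH^2$. For large $c$, define an invariant metric on $\Sigma_k$
by
\[
 \gamma_c^{-1}=h_s^{-1}+(c+2f)\,T .
\]
Near a point of $C$ we have $f=\Lambda t$, so Lemma~\ref{lem:criterion}
applies to $(h_s,f)$ by Step~2. Near a point outside $C$, \eqref{eq:outside}
gives $\gamma_c^{-1}=b_i^{-1}+(s+c+2f)T$, and Lemma~\ref{lem:criterion}
applies to $(b_i,f)$ by Lemma~\ref{lem:long}. Thus every point has a
neighbourhood on which $\sec_{\gamma_c}>0$ for all large $c$. Finitely many of
these neighbourhoods cover $\Sigma_k$.
\end{proof}

\section{The circle actions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\gamma$ be the metric of Proposition~\ref{prop:positive}. Dividing
$\gamma$ by a constant multiplies both $\sec_\gamma$ and $\gamma^{-1}$ by that
constant, and does not change $T$. Since $\Sigma_k$ is compact, we may
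therefore assume that $\sec_\gamma>1$ and that
\[
 q^{-1}:=\gamma^{-1}-T
\]
is positive definite. This fixes the background $q$, which is $G$-invariant.

Let $\sigma$ be the involution by which $-1\in G$ acts. Choose a small closed
ball $\Delta$, around a point of a free orbit, with
$\Delta\cap\sigma\Delta=\varnothing$. Let $\Psi\ne\mathrm{id}$ be a
diffeomorphism supported in $\Delta$, and put $W_a=\Psi_*K_a$. The flow of
$W_a$ is $\Psi\circ\exp(\theta e_a)\circ\Psi^{-1}$. It is a circle action of
period $2\pi$, and it is effective because $G$ has a free orbit. As
$\Psi\to\mathrm{id}$ in $C^\infty$, the tensor
$g^{-1}=q^{-1}+\sum_aW_a\otimes W_a$ tends to $\gamma^{-1}$ in $C^\infty$.
Choose $\Psi$ so close to the identity that $\sec_g>1$.

Suppose that $\mathcal L_{W_a}g_S=0$ for some $a$ and $S$. Then the time-$\pi$
map of $W_a$, which is $\sigma'=\Psi\sigma\Psi^{-1}$, preserves $g_S$. Since
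$-1$ is central, $\sigma$ preserves every $K_j$, and so $\sigma'$ preserves
every $W_j$. Hence $\sigma'$ preserves
\[
 g_S^{-1}-\sum_{j\in S}W_j\otimes W_j=q^{-1}.
\]
Now $\sigma$ and $\sigma'$ are isometries of the connected manifold
$(\Sigma_k,q)$, and they agree on the nonempty open complement of
$\Delta\cup\sigma\Delta$. So they are equal, that is,
$\sigma\Psi=\Psi\sigma$. For $y\in\Delta$ we have $\sigma y\notin\Delta$, and
hence $\sigma\Psi(y)=\Psi(\sigma y)=\sigma y$. Thus $\Psi=\mathrm{id}$, a
contradiction.
\end{proof}

\section{The smooth type}\label{sec:topology}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By van Kampen's theorem, $\Sigma_k$ is simply connected. The Mayer--Vietoris
map
\[
 H_j(S^3\times S^7)\to H_j(D^4\times S^7)\oplus H_j(S^3\times D^8)
\]
is an isomorphism for $0<j<10$. For $j=7$ it is induced by inclusion, for
$j=3$ we use that \eqref{eq:attach} preserves $v$, and otherwise both sides
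vanish. So $\Sigma_k$ is a simply connected homology sphere, and hence a
homotopy sphere.

If a homotopy $11$-sphere bounds a compact spin manifold $N$, its
Eells--Kuiper invariant is
\[
 \mu(\partial N)=
 \frac{\langle\bar p_1(4p_2-3p_1^2),[N,\partial N]\rangle-24\sign(N)}{190464}
 \pmod\Z ,
\]
where $\bar p_1\in H^4(N,\partial N)$ is the unique lift of $p_1=p_1(N)$. This
invariant is an isomorphism from $\Theta_{11}=bP_{12}\cong\Z/992$ onto
$\frac1{992}\Z/\Z$ \cite{EK,KM}.

Our $N$ is homotopy equivalent to $B$ with one $8$-cell attached, so it has
cells only in dimensions $0$, $4$ and $8$. Hence $N$ is spin, $\sign(N)=0$,
and restriction $H^4(N)\to H^4(B)$ to the zero section is an isomorphism. Let
$e=c_2(\xi)=x_1+kx_2$ be the Euler class of $\xi$. Since $TB$ is stably
trivial and $c_1(\xi)=0$,
\[
 p_1|_B=-2e,\qquad p_2|_B=e^2 .
\]
The Poincar\'e dual $\tau\in H^4(N,\partial N)$ of the zero section restricts
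to $e$ on $B$. Therefore $\bar p_1=-2\tau$, and
\[
 \langle\bar p_1(4p_2-3p_1^2),[N,\partial N]\rangle
 =-2\langle4e^2-12e^2,[B]\rangle=16\cdot2k .
\]
Thus $\mu(\Sigma_k)=32k/190464=k/5952$.
\end{proof}

\section{Complement: all star spheres}\label{sec:star}

Freeness of the action near $C$ was used only in Step~1. Working on
Speran\c ca's star bundle \cite{Sp} removes this restriction. We obtain the
general existence theorem of the two-disk method
(\cite[Proposition~5.1]{DHZ}, \cite[Theorem~2.2]{GG2}), which includes the
seven-spheres of \cite{HLY}.

\begin{proposition}
Let $V$ be an orthogonal representation of $G$ of dimension $n\ge2$, and let
$\beta:S(V)\to G$ be smooth with $\beta(uz)=u\beta(z)u^{-1}$. The manifold $M$
obtained by gluing two unit disks of $V$ along $z\mapsto\beta(z)z$ has an
invariant metric of positive sectional curvature.
\end{proposition}

\begin{proof}
Cover $S^n\subset\R\oplus V$ by $U_1=\{t>-2/3\}$ and $U_2=\{t<-1/3\}$, and put
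$\beta(t,z)=\beta(z/|z|)$ on the overlap. Gluing $U_1\times G$ to
$U_2\times G$ by $(y,u)\mapsto(y,\beta(y)^{-1}u)$ gives a principal right
$G$-bundle $P\to S^n$. It has a commuting free action
$u_0\star(y,u)=(u_0y,u_0u)$. The maps $(y,u)\mapsto u^{-1}y$ identify
$P/\star$ with $M$, and they send the principal fibres onto the $G$-orbits of
$M$.

Patch the two product connections by a partition of unity depending on $t$.
This gives a $\star$-invariant connection form $\omega$. Let $b$ be an
invariant metric on $S^n$ that is the unit round metric on $\{t<0\}$. Give $P$
the metric $b+s^{-1}|\omega|^2$, and let $h_s$ be the quotient metric on $M$.
It is $G$-invariant, and on $\{t<0\}$ it does not depend on the choice of $b$.
Outside $C=\{t\le-1/3\}$ the metric of $P$ is a product, so
$h_s^{-1}=b^{-1}+sT$ there. This is \eqref{eq:outside}.

A vector tangent to $M$ with $m(X)=0$ lifts to a vector that is horizontal for
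both Riemannian submersions $P\to M$ and $P\to S^n$. Apply (S) to both. This
gives \eqref{eq:hess}. It also shows that planes over $C$ spanned by such
vectors have curvature at least $1-\mathrm{const}/s$, which gives
\eqref{eq:hor} for large $s$. Steps 2 and~3 of the proof of
Proposition~\ref{prop:positive} now apply unchanged, with the given $V$.
\end{proof}

\begin{thebibliography}{DHZ}\raggedright

\bibitem[BO]{BO} R. L. Bishop and B. O'Neill, \emph{Manifolds of negative
curvature}, Trans. Amer. Math. Soc. \textbf{145} (1969), 1--49.

\bibitem[Ch]{Ch} J. Cheeger, \emph{Some examples of manifolds of nonnegative
curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem[DHZ]{DHZ} S. Deng, Z. Hu and H. Zhang, \emph{Positive sectional
curvature and non-isometric circle actions on a family of eleven-spheres},
arXiv:2609.32680, manuscript dated October 5, 2026.

\bibitem[EK]{EK} J. Eells and N. H. Kuiper, \emph{An invariant for certain
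smooth manifolds}, Ann. Mat. Pura Appl. (4) \textbf{60} (1962), 93--110.

\bibitem[GG1]{GG1} F. Galaz-Garc\'ia, \emph{Positive sectional curvature on
the exotic $8$-sphere and order-three homotopy $10$-spheres},
arXiv:2609.38126.

\bibitem[GG2]{GG2} F. Galaz-Garc\'ia, \emph{Positive sectional curvature on
exotic spheres in infinitely many dimensions}, arXiv:2610.31528.

\bibitem[HLY]{HLY} Y.-H. He, Z. Liu and S.-T. Yau, \emph{Positive sectional
curvature on all smooth 7-spheres}, arXiv:2609.29426.

\bibitem[KM]{KM} M. A. Kervaire and J. W. Milnor, \emph{Groups of homotopy
spheres: I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[LLY]{LLY} K. Liu, Z. Liu and S.-T. Yau, \emph{Strongly positively
curved homotopy spheres from quaternionic gluing}, arXiv:2612.01142.

\bibitem[ON]{ON} B. O'Neill, \emph{The fundamental equations of a submersion},
Michigan Math. J. \textbf{13} (1966), 459--469.

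\bibitem[RW]{RW} P. Reiser and D. J. Wraith, \emph{A generalization of the
Perelman gluing theorem and applications}, arXiv:2308.06996.

\bibitem[SW]{SW} C. Searle and F. Wilhelm, \emph{How to lift positive Ricci
curvature}, Geom. Topol. \textbf{19} (2015), 1409--1475.

\bibitem[Sp]{Sp} L. D. Speran\c ca, \emph{Pulling back the Gromoll--Meyer
construction and models of exotic spheres}, Proc. Amer. Math. Soc.
\textbf{144} (2016), 3181--3196.

\bibitem[To]{To} H. Toda, \emph{Composition Methods in Homotopy Groups of
Spheres}, Annals of Mathematics Studies 49, Princeton University Press, 1962.

\bibitem[Zi]{Zi} W. Ziller, \emph{On M. M\"uter's Ph.D. thesis on Cheeger
deformations}, arXiv:0909.0161.

\end{thebibliography}
\end{document}
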